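\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb C}
\newcommand{\nn}{\mathbb N}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the classification of rationally integrable
planar dual billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\it dual billiard} is a plane curve whose tangent lines carry projective
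involutions fixing the points of tangency. It is {\it rationally integrable}
if all these involutions preserve one non-constant rational function.
A.~Glutsyuk proved that the curve is then a conic and found all such billiards:
those defined by pencils of conics, two infinite series, and five further real
examples. We give a short self-contained proof of this classification, in the
real $C^4$-smooth case and in the complex case, together with the formulas for
the integrals. On a tangent line with its point of tangency sent to infinity,
the involution is the reflection in the center of mass of the poles of the
integral. This identifies the residues of the billiard with intersection
indices. The rest of the proof consists of sums of roots of polynomials in one
variable, B\'ezout's Theorem and the classical Pl\"ucker formula.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results: the list of rationally integrable dual billiards}

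According to the Birkhoff Conjecture, ellipses are the only convex billiard
tables in which closed caustics foliate a neighborhood of the boundary.
S.~Tabachnikov \cite{tab08} proposed a projective version, which contains
Birkhoff's problem and its analogues for outer billiards and for surfaces of
constant curvature. A.~Glutsyuk \cite{gl} proved this version for foliations
with a rational first integral. He deduced it from a classification theorem for
germs, and the purpose of this paper is to give a simpler proof of that theorem.
All the results stated in this subsection are his.

The projective tangent line to a curve $\gamma$ at a point $P$ is denoted by
$L_P$.

\begin{definition}
Let $\gamma$ be a smooth curve in $\rp^2$ or a regular holomorphic curve in
$\cp^2$. A {\it dual billiard} on $\gamma$ assigns to each $P\in\gamma$ a
projective involution $\sigma_P\neq\mathrm{Id}$ of $L_P$ with $\sigma_P(P)=P$.
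No regularity in $P$ is assumed. An {\it integral} is a non-constant rational
function $R$ on the plane such that $R\circ\sigma_P=R$ on $L_P$ for all $P$.
A billiard that has an integral is called {\it rationally integrable}.
\end{definition}

\begin{example}\label{expencil}
Let $\gamma=\{Q_0=0\}$ be a regular conic, and let $Q$ be a quadratic form not
proportional to $Q_0$. If $P\in\gamma$ and $Q(P)\ne0$, then $Q_0/Q$ has degree
two on $L_P$ and a double zero at $P$. So it is preserved by a unique involution
of $L_P$, which fixes $P$. This is the billiard of {\it pencil type}. It has the
quadratic integral $Q_0/Q$. Its {\it singular points} are the base points
$Q_0=Q=0$ of the pencil.
\end{example}

\begin{example}\label{exexotic}
Let $\gamma$ be the conic $\{w=z^2\}$. On the tangent line at $P=(x,x^2)$ take
the coordinate $u=z-x$ and set
\begin{equation}\label{sigma}
\sigma_P(u)=-\frac{u}{1+f(x)u}.
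\end{equation}
The {\it exotic} billiards are given by the following functions $f$:
$$
\begin{array}{ll}
\text{2a)}\ \ f=\dfrac{\rho}{x},\ \ \rho=2-\dfrac2\ell,\ \ \ell=3,4,\dots;\quad
&\text{2d)}\ \ f=\dfrac4{3x}+\dfrac1{x-1};\\[3mm]
\text{2b1)}\ \ f=\dfrac3{2x}+\dfrac1{x-1};
&\text{2b2)}\ \ f=\dfrac{3x}{x^2+1};\\[3mm]
\text{2c1)}\ \ f=\dfrac{4x^2}{x^3-1};
&\text{2c2)}\ \ f=\dfrac4{3x}+\dfrac4{3(x-1)}.
\end{array}
$$
Their {\it singular points} are the poles of $f$ and the infinite point of
$\gamma$, except in type 2c1), where $\sigma_P$ extends to the infinite point by
continuity. In \cite{gl} type 2a) is split into the series $\ell=2N+1$ and
$\ell=2N+2$, and is written in the coordinate $\zeta=z/x$ as
$\zeta\mapsto\frac{(\rho-1)\zeta-(\rho-2)}{\rho\zeta-(\rho-1)}$.
\end{example}

\begin{theorem}[{\cite[Theorem 1.16]{gl}}]\label{treal}
Let $\gamma\subset\rp^2$ be a connected $C^4$-smooth curve, or a germ of one,
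that does not lie in a line and carries a rationally integrable dual billiard.
Then $\gamma$ lies in a regular conic. After a real projective transformation,
the billiard coincides with a real billiard of pencil type or with an exotic
billiard, away from the (at most four) singular points of the latter.
\end{theorem}

\noindent{\bf Addendum to Theorem \ref{treal}.} {\it All the exotic billiards are
rationally integrable. Set
$$\Pi_\ell=\prod_{1\le j<\ell/2}(w-c_jz^2),\qquad
c_j=-\frac{4j(\ell-j)}{(\ell-2j)^2}.$$
Then the following functions are their integrals:}
\begin{gather*}
R_a=\frac{(w-z^2)^\ell}{\Pi_\ell^2}\ \ (\ell\text{ odd}),\qquad
R_a=\frac{(w-z^2)^{\ell/2}}{z\,\Pi_\ell}\ \ (\ell\text{ even}),\\
R_{b1}=\frac{(w-z^2)^2}{(w+3z^2)(z-1)(z-w)},\qquad
R_{b2}=\frac{(w-z^2)^2}{(z^2+w^2+w+1)(z^2+1)},\\
R_{c1}=\frac{(w-z^2)^3}{(1+w^3-2zw)^2},\qquad
R_{c2}=\frac{(w-z^2)^3}{(8z^3-8z^2w-8z^2-w^2-w+10zw)^2},\\
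R_d=\frac{(w-z^2)^3}{(w+8z^2)(z-1)(w+8z^2+4w^2+5wz^2-14zw-4z^3)}.
\end{gather*}

\begin{theorem}[{\cite[Theorem 1.18]{gl}}]\label{tcomplex}
Let $\gamma\subset\cp^2$ be a non-linear regular germ of holomorphic curve with a
rationally integrable dual billiard. Then $\gamma$ lies in a regular conic. After
a complex projective transformation, and away from the singular points, the
billiard is of pencil type or of one of the types {\rm 2a), 2b1), 2c1), 2d)}.
\end{theorem}

\noindent{\bf Addendum to Theorem \ref{tcomplex}.} {\it Types {\rm 2b1)} and
{\rm 2b2)} are equivalent over $\cc$, and so are types {\rm 2c1)} and {\rm 2c2)}.
The equivalences can be chosen to take $R_{b1}$ to $R_{b2}$ and $R_{c1}$ to
$-3R_{c2}$.}

\begin{theorem}[{\cite[Theorem 1.11]{gl}}]\label{tclosed}
Consider a dual billiard on a closed strictly convex $C^4$-smooth curve
$\gamma\subset\rp^2$. Suppose that $\gamma$ is a leaf of a continuous foliation of
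its outer neighborhood by closed strictly convex curves, and that each $\sigma_P$
exchanges the two points where $L_P$ meets any other leaf. If the foliation has a
rational first integral, then its leaves are conics of one pencil.
\end{theorem}

\subsection{Sketch of proof and plan of the paper}

An integral is constant along the underlying curve. This reduces the problem to
the following algebraic setting. By a {\it form} we mean a homogeneous polynomial
in three variables.

\begin{definition}
An {\it integrable pair} $(\gamma,R)$ consists of an irreducible algebraic curve
$\gamma\subset\cp^2$ of degree $d\ge2$ and a ratio $R=F_0/F_1$ of coprime forms of
degree $n$ with the following properties:

(i) $F_0$ vanishes on $\gamma$;

(ii) for infinitely many regular points $P\in\gamma$ the function $R|_{L_P}$ is
preserved by a non-trivial projective involution fixing $P$.
\end{definition}

Let $b$ be a local branch of $\gamma$, that is, a point of its normalization. We
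write $s_b$ for its multiplicity, $r_b$ for its intersection index with its tangent
line, and $I_b\ge0$ for its intersection index with the divisor $\{F_1=0\}$. The
branch is {\it quadratic} if $r_b=2s_b$, and {\it singular} if $s_b\geq2$.

\begin{theorem}\label{tlocal}
In an integrable pair every local branch $b$ of $\gamma$ is quadratic, and
\begin{equation}\label{nub}
I_b=ns_b(1+\nu_b),\qquad \nu_b\in\{0\}\cup\{\pm1/\ell\ |\ \ell\in\nn\}.
\end{equation}
If $b$ is singular, then $\nu_b>0$.
\end{theorem}

\begin{theorem}\label{tconic}
The curve $\gamma$ in an integrable pair is a conic.
\end{theorem}

In Section \ref{sprelim} we compute the sum of the roots of a form on a tangent line.
In Section \ref{slocal} we let the tangent line tend to a branch $b$. The roots tend to
finite sets that are symmetric about one point, and comparing the centers of mass
of these sets gives Theorem \ref{tlocal}. In Section \ref{sglobal} we deduce Theorem
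\ref{tconic} from the equality $\sum I_b=nd$ and the Pl\"ucker formula. On a conic
the same equality lists the possible billiards (Section \ref{scomplex}). Real curves
are treated in Section \ref{sreal}.

\subsection{Historical remarks}

Dual billiards correspond, under projective duality, to Tabachnikov's projective
billiards \cite{tab97}. Polynomial integrals of outer billiards were studied in
\cite{tab08} and by Glutsyuk and E.~Shustin \cite{gs}. S.~Bolotin's polynomial
version \cite{bol} of the Birkhoff Conjecture was proved by M.~Bialy, A.~Mironov and
Glutsyuk \cite{bm,bm2,gl2}. The classification of \cite{gl} was extended to
multibilliards in \cite{glmulti}, and the dynamics of the exotic examples is
studied in \cite{glexotic}. We know of no proof of it other than the one in
\cite{gl}.

We use no result of these papers, but we owe them several ideas. The order of the
argument (local branches, a Pl\"ucker-type count, residues on a conic) is that of
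\cite{gl}. From there we also take the passage to lower quasihomogeneous parts, the
reduction modulo $p$, the explicit integrals and substitutions of Subsection
\ref{ssint}, and the gluing of conical arcs. Our admissible sets play the role of
the quasi-invariant polynomials of \cite{gl}. Lemma \ref{lsum} with $k\geq1$ is a
homogeneous version of the Hessian identity of Tabachnikov \cite{tab08} and
Bialy--Mironov \cite{bm}; with $k=0$ it is the classical property of the polar line.
Summation over a symmetric set of limit intersection points was used for outer
billiards in \cite[Subsection 3.3]{gs}.

The proof is shorter than the one in \cite{gl} for three reasons.

1) The involution is read off from the denominator $F_1$, rather than from the
Hessian of a root of $R$. The residues thus become non-negative numbers whose sum is
given by B\'ezout's Theorem on a curve of any degree.

2) One comparison of two centers of mass (Subsection \ref{ssquad}) replaces the
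normalization of quasihomogeneous integrals, the two formulas for the residue and
the case analysis of \cite[Subsections 4.1--4.4]{gl}.

3) By 1), all we need to know about a singular branch is the inequality $\nu_b>0$,
which takes one paragraph (Subsection \ref{sssing}). This removes the study of
satellite germs and of the foliation along tangent lines \cite[Section 5]{gl}.
Shustin's formula and the $\delta$-invariants used in \cite[Section 6]{gl} are not
needed either.

\section{Preliminaries}\label{sprelim}

\subsection{The integral is constant along the curve}

\begin{lemma}\label{lconst}
An integral $R$ of a dual billiard on $\gamma$ is locally constant on the complement
in $\gamma$ of its finite set of indeterminacy points.
\end{lemma}

\begin{proof}
Near any other point $P$ the function $R$ is a smooth map to the projective line.
The derivative of $\sigma_P$ at $P$ is $-1$, so $dR$ vanishes on $T_P\gamma$.
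\end{proof}

Consequently a non-linear holomorphic germ with an integral lies in an irreducible
algebraic curve. This curve and a suitable M\"obius function of $R$ form an
integrable pair.

\subsection{The sum of the roots on a tangent line}

Let $\gamma\subset\cp^2$ be an irreducible algebraic curve other than a line. Let $X$
be a meromorphic lift to $\cc^3$ of a local parametrization of $\gamma$, and let the
prime denote differentiation along a non-zero meromorphic vector field in the
parameter. The Wronskian $\Delta=\det(X,X',X'')$ does not vanish identically. At a
generic point $P=[X]$ the map $y\mapsto[yX-X']$ defines an affine coordinate $y$ on
$L_P\setminus\{P\}$. In this coordinate the involutions fixing $P$ are the reflections
$y\mapsto \mathrm{const}-y$. For a form $F$ set
$$T_F(y)=F(yX-X').$$
This is a polynomial in $y$ whose coefficients depend on the point of $\gamma$.

\begin{lemma}\label{lsum}
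Let a non-zero form $F$ of degree $n$ vanish on $\gamma$ with multiplicity $k\ge0$.
Then $T_F$ has degree $n-2k$. If $c$ is its leading coefficient, then the sum of its
roots equals
\begin{equation}\label{sum}
\frac{c'}{c}-\frac{2k}3\,\frac{\Delta'}{\Delta}.
\end{equation}
If $k=0$, then $c=F(X)$.
\end{lemma}

\begin{proof}
For $k=0$ we have $T_F=F(X)y^n-F(X)'y^{n-1}+\dots$, as required. The degree, the sum
of the roots and the expression (\ref{sum}) are all additive under multiplication of
forms. So it remains to consider the irreducible equation $F$ of $\gamma$.

Let $D^jF$ denote its $j$-th differential at $X$. The covector $DF$ annihilates $X$
and $X'$. Hence $DF=\lambda\det(X,X',\cdot)$ with $\lambda\not\equiv0$, and
$$D^2F(X',\cdot)=\lambda'\det(X,X',\cdot)+\lambda\det(X,X'',\cdot).$$
In particular, $D^2F(X',X')=-\lambda\Delta$ and $D^2F(X',X'')=\lambda'\Delta$. By
Taylor's formula,
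$$T_F=c\,y^{n-2}-\tfrac16D^3F(X',X',X')\,y^{n-3}+\dots,\qquad
2c=D^2F(X',X')=-\lambda\Delta.$$
Differentiating the equality $2c=D^2F(X',X')$ gives
$$D^3F(X',X',X')=2c'-2\lambda'\Delta=2c'+4c\,\frac{\lambda'}\lambda
=6c'-4c\,\frac{\Delta'}\Delta .$$
Division by $6c$ yields (\ref{sum}).
\end{proof}

\begin{lemma}\label{leven}
Let $(\gamma,F_0/F_1)$ be an integrable pair. Set
\begin{equation}\label{mu}
\mu=\frac1n\,\frac{F_1(X)'}{F_1(X)}.
\end{equation}
For every form $F$ in the pencil spanned by $F_0$ and $F_1$, the polynomial $T_F$ is
even in $y-\mu$.
\end{lemma}

\begin{proof}
A change of the lift or of the vector field subjects $y$ and $\mu$ to the same affine
map and multiplies all the $T_F$ by a common factor. So we may take $X=(z,w,1)$ and
differentiate in $z$. The claim then consists of identities between rational functions
on $\gamma$, and it is enough to check them at infinitely many points.

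Only finitely many tangent lines meet the finite set $\{F_0=F_1=0\}$. Therefore at
infinitely many points $P$ the polynomials $T_{F_0}$ and $T_{F_1}$ are coprime and their
ratio is a rational function of $(y-\mu_P)^2$ for some number $\mu_P$. Being coprime,
both are then polynomials in $(y-\mu_P)^2$. Thus $\mu_P$ is the mean of the $n$ roots of
$T_{F_1}$, which equals $\mu(P)$ by Lemma \ref{lsum}.
\end{proof}

\section{Local branches. Proof of Theorem \ref{tlocal}}\label{slocal}

\subsection{Limit polynomials and their roots}

Fix an integrable pair and a local branch $b$. In suitable homogeneous coordinates
$[x_0:x_1:x_2]$ the branch has an injective parametrization
$$\tau\mapsto[1:\tau^{sq}:\tau^{sp}h(\tau)],\qquad h(0)=1,\quad p=q+m,$$
where $s,q,m\in\nn$, $\gcd(q,m)=1$ and $h$ is holomorphic. Thus $s_b=sq$, and $b$ is
quadratic exactly when $p=2$. We choose the lift and the derivation as follows:
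$$\eps=\tau^s,\qquad X=(\eps^{-q},\,1,\,\eps^mh),\qquad
g'=\frac\tau s\,\frac{dg}{d\tau}.$$
For a non-zero meromorphic germ $g(\tau)$, let $\ord g$ be its order in $\tau$ divided by
$s$. Then $g'/g\to\ord g$ as $\tau\to0$. In particular, by (\ref{mu}),
\begin{equation}\label{nu}
\mu\to\nu:=\frac{I_b}{ns}-q.
\end{equation}

Give the variables $x_0,x_1,x_2$ the weights $-q,0,m$. For a non-zero form $F$ of degree
$n$, let $W=W(F)$ be the least weight of its monomials, and let $\wt F$ be its part of
weight $W$. Then
\begin{equation}\label{scale}
\eps^{-W}F(\eps^{-q}x_0,x_1,\eps^mx_2)\to\wt F(x_0,x_1,x_2)\quad\text{as }\eps\to0.
\end{equation}
The ratio of two monomials of equal degree and weight is a power of $x_0^mx_2^q/x_1^p$.
Hence, up to a constant factor,
\begin{equation}\label{factor}
\wt F=x_0^\alpha x_1^\beta x_2^\delta\prod_j(x_0^mx_2^q-a_jx_1^p),\qquad
a_j\neq0,\quad W=m\delta-q\alpha.
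\end{equation}
Let $K=K(F)$ be the number of indices $j$ with $a_j=1$. If $F$ vanishes on $\gamma$ with
multiplicity $k$, then
\begin{equation}\label{Ksk}
K\ge sk.
\end{equation}
Indeed, for small $\eps\ne0$ the polynomial $\xi\mapsto\eps^{-W}F(\eps^{-q},1,\eps^m\xi)$
vanishes to order at least $k$ at each of the $s$ numbers $h(\tau)$ with $\tau^s=\eps$.
These numbers are distinct, because the parametrization is injective, and they tend to
$1$. The limit polynomial $\wt F(1,1,\xi)$ vanishes at $1$ to order exactly $K$.

We have $yX-X'=(\eps^{-q}(y+q),\ y,\ \eps^m(hy-mh-h'))$. So (\ref{scale}) gives
$$\eps^{-W}T_F(y)\to\wt T_F(y):=\wt F(y+q,\,y,\,y-m)$$
coefficientwise. By Lemma \ref{leven} and (\ref{nu}), {\it the polynomial $\wt T_F$ is even
in $y-\nu$ for every non-zero $F$ in the pencil.}

The roots of $\wt T_F$ come from the factors in (\ref{factor}). They form {\it blocks} of the
following kinds:
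$$\{-q\},\quad\{0\},\quad\{m\},\quad B_a=\{y\in\cc\ |\ \phi(y)=a\}\ \ (a\neq0),$$
where $\phi(y)=(y+q)^m(y-m)^qy^{-p}$. Different blocks are disjoint. One has
$$\frac{d\log\phi}{dy}=\frac{pqm}{y(y+q)(y-m)},\qquad
\phi=1-\frac{pqm}{2y^2}+\frac{pqm(q-m)}{3y^3}+O(y^{-4})$$
as $y\to\infty$. By the first formula, the polynomial $y^p(\phi-a)$ has simple roots. By the
second one,
\begin{equation}\label{blocks}
|B_a|=p,\ \ \sum_{y\in B_a}y=0\ \ (a\ne1);\qquad
|B_1|=p-2,\ \ \sum_{y\in B_1}y=\frac23(q-m).
\end{equation}
Thus $\deg\wt T_F=n-2K$, and $\wt T_F$ has the same order at all the points of a block. On
$B_1$ this order is $K$.

\subsection{Quadraticity and the values of $\nu$}\label{ssquad}

\begin{definition}
A finite subset $A\subset\cc$ is {\it admissible} if it is a union of blocks and is symmetric
about $\nu$.
\end{definition}

Intersections and differences of admissible sets are admissible. If $F\neq0$ lies in the
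pencil, then the set of roots of $\wt T_F$ is admissible, and so is the set of its roots of any
given multiplicity. For every admissible set $A$,
\begin{equation}\label{mean}
|A|\,\nu=\sum_{y\in A}y.
\end{equation}
By (\ref{blocks}), only the blocks $\{-q\}$, $\{m\}$ and $B_1$ contribute to this sum.

\begin{lemma}\label{ltwo}
There exist disjoint admissible sets $A_0\supset B_1$ and $A_1\neq\emptyset$.
\end{lemma}

\begin{proof}
The pencil contains a form $G\neq0$ such that $\wt G$ is not proportional to $\wt F_0$. We take
$G=F_1$, unless $\wt F_1=\lambda\wt F_0$. In that case we take $G=F_1-\lambda F_0$, for which
$W(G)>W(F_0)$.

Since $K(F_0)\geq1$ by (\ref{Ksk}), the block $B_1$ lies in an admissible set. Let $A_0$ be the
smallest such set; it is empty if $p=2$. Let $F$ be $F_0$ or $G$. The points of $A_0$ where
$\wt T_F$ has order $K(F)$ form an admissible set containing $B_1$, so they fill $A_0$. If $\wt T_F$
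has no other roots, then $n-2K(F)=K(F)|A_0|$. This determines $K(F)$, and hence all the factors in
(\ref{factor}). So this cannot happen for both $F_0$ and $G$. For one of them the set $A_1$ of roots
outside $A_0$ is non-empty.
\end{proof}

\begin{lemma}\label{lquad}
One has $q=m=1$, and $\nu$ is either $0$ or $\pm1/\ell$ with $\ell\in\nn$.
\end{lemma}

\begin{proof}
Suppose that $p\ge3$. Then $q\ne m$ and $B_1\neq\emptyset$. We use only (\ref{blocks}), (\ref{mean}) and
the sets $A_0$, $A_1$. Changing the signs of $y$ and $\nu$ exchanges the roles of $q$ and $m$ in these
data, so we may assume that $q>m$.

By (\ref{mean}), the sums over $A_0$ and over $A_1$ both have the sign of $\nu$. If $-q\in A_0$, then the
first sum is at most $\frac23(q-m)-q+m<0$, while the second one is $0$ or $m$. Hence $-q\notin A_0$, and
so $\nu>0$. The sum over $A_1$ is then positive, which forces $m\in A_1$ and $-q\notin A_1$. We obtain
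$$|A_0|\,\nu=\tfrac23(q-m),\qquad |A_1|\,\nu=m,\qquad\text{whence}\quad
3m|A_0|=2(q-m)|A_1|.$$
Modulo $p$ we have $q\equiv-m$, and $m$ is invertible. Therefore $p$ divides $3|A_0|+4|A_1|$. On the other
hand, by (\ref{blocks}), the pair $(|A_0|,|A_1|)$ is congruent modulo $p$ to $(-1,1)$, $(-2,2)$ or $(-2,1)$,
according as the point $0$ lies in $A_0$, in $A_1$, or in neither. So $p$ divides $1$, $2$ or $-2$, a
contradiction.

Thus $q=m=1$. Now (\ref{mean}) gives $|A_1|\,\nu\in\{0,1,-1\}$.
\end{proof}

Lemma \ref{lquad} and (\ref{nu}) show that $b$ is quadratic, $s_b=s$, and (\ref{nub}) holds with $\nu_b=\nu$.

\subsection{Singular branches. End of proof of Theorem \ref{tlocal}}\label{sssing}

Let $s\ge2$. We apply the above to $F=F_0$, for which $k\geq1$. Then $K>k$ by (\ref{Ksk}). Let $c$ be the leading
coefficient of $T_F$. Since $X=(\eps^{-1},1,\eps h)$, we have $\Delta\to2$, and so $\Delta'/\Delta\to0$. The sum of
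the roots of $T_F$ is $(n-2k)\mu$ by Lemma \ref{leven}. Passing to the limit in Lemma \ref{lsum}, we get
$$(n-2k)\,\nu=\ord c.$$
The sum of the roots of $\wt T_F$ is $\delta-\alpha=W$, by (\ref{factor}) and (\ref{blocks}). Hence
$$(n-2K)\,\nu=W.$$
Finally, $\eps^{-W}c$ tends to the coefficient of $y^{n-2k}$ in $\wt T_F$. This coefficient is zero, because
$\deg\wt T_F=n-2K<n-2k$. Therefore
$$2(K-k)\,\nu=\ord c-W>0.$$
Theorem \ref{tlocal} is proved.

\section{Counting the branches. Proof of Theorem \ref{tconic}}\label{sglobal}

Let $g$ be the genus of the normalization of $\gamma$. The Pl\"ucker formula for an irreducible plane curve of degree
$d\geq2$ (see \cite[Chapter 2, Section 4]{gh}) states that
$$\sum_b(s_b+r_b-3)=3(d+2g-2).$$
It counts the zeros of $\det(X,X',X'')\,d\tau^3$, where $X$ is a holomorphic lift without zeros and the prime is
$d/d\tau$. All the branches being quadratic, we get
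\begin{equation}\label{plucker}
\sum_b(s_b-1)=d+2g-2\ \ge\ d-2.
\end{equation}
If no branch is singular, then the left-hand side is zero, and $d=2$.

Suppose that there are $N\ge1$ singular branches. Each of them has $I_b>ns_b$ by Theorem \ref{tlocal}, while
$\sum_bI_b=nd$ by B\'ezout's Theorem. So the sum of their multiplicities is at most $d-1$, and
$$d-2\le\sum_b(s_b-1)\le d-1-N.$$
Hence $N=1$, and the only singular branch has $s_b=d-1$. Intersecting it with its tangent line gives $2(d-1)=r_b\le d$.
Thus $d=2$ and $s_b=1$, a contradiction. Theorem \ref{tconic} is proved.

\section{Billiards on a conic. Proof of Theorem \ref{tcomplex} and of the addenda}\label{scomplex}

\subsection{Residues}

Consider an integrable pair. We now know that $\gamma$ is a regular conic. Define the {\it residue} at a point
$a\in\gamma$ by
$$\rho_a=2I_a/n.$$
By B\'ezout's Theorem and (\ref{nub}),
\begin{equation}\label{res}
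\sum_a\rho_a=4,\qquad \rho_a\in\{2\}\cup\{2\pm2/\ell\ |\ \ell\in\nn\}.
\end{equation}

Choose any homogeneous coordinates $[z:w:t]$ in which $\gamma=\{wt=z^2\}$. Take $X=(x,x^2,1)$, differentiate in $x$, and
identify the points of $\gamma$ with the values $x\in\cc\cup\{\infty\}$. Then $\Delta$ is constant, and the tangent line
is parametrized by
\begin{equation}\label{line}
(z,w,t)=(xy-1,\ x^2y-2x,\ y),\qquad\text{so that}\quad wt-z^2=-1.
\end{equation}
The coordinate $u$ of Example \ref{exexotic} equals $-1/y$. Hence the involution (\ref{sigma}) is the reflection
$$y\mapsto f(x)-y.$$

\begin{proposition}\label{punique}
If $\rho_P=0$, then exactly one non-trivial projective involution of $L_P$ fixes $P$ and preserves $R|_{L_P}$. For
$P\ne\infty$ it is given by (\ref{sigma}) with
\begin{equation}\label{fres}
f(x)=2\mu=\sum_{a\ne\infty}\frac{\rho_a}{x-a}.
\end{equation}
\end{proposition}

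\begin{proof}
We may choose the coordinates so that $P\neq\infty$. The second equality in (\ref{fres}) is (\ref{mu}). By Lemma \ref{leven},
the reflection $y\mapsto f(P)-y$ preserves $R|_{L_P}$.

The leading coefficient $c$ of $T_{F_0}$ is a non-zero polynomial in $x$. By Lemma \ref{lsum}, $c'/c=(n-2k)\mu$ has no pole at
$P$, so $c(P)\ne0$. Also $F_1(P)\neq0$. Thus $R|_{L_P}$ is a ratio of polynomials of degrees $n-2k$ and $n$, and it is not
constant. It cannot be preserved by a second reflection, since it would then be preserved by a non-trivial translation.
\end{proof}

So the billiard is determined by its residues, away from the points with non-zero residue. We call the latter points
{\it singular}; this agrees with the terminology of Examples \ref{expencil} and \ref{exexotic}.

\begin{corollary}\label{clist}
There are at most four singular points. Either all the residues are integers, or the non-zero residues form one of the collections
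$$\Bigl(2-\frac2\ell,\,2+\frac2\ell\Bigr),\ \ell\ge3;\qquad
\Bigl(\frac32,\frac32,1\Bigr);\qquad\Bigl(\frac43,\frac43,\frac43\Bigr);\qquad
\Bigl(\frac43,\frac53,1\Bigr).$$
\end{corollary}

\begin{proof}
By (\ref{res}), every non-zero residue is at least $1$, and their sum is $4$. Suppose that they are not all integers. Then there are
two or three of them. Two residues form the first collection. Three residues are all less than $2$, so they equal $2-2/\ell_j$ with
$1/\ell_1+1/\ell_2+1/\ell_3=1$. The solutions of this equation are $(4,4,2)$, $(3,3,3)$ and $(3,6,2)$.
\end{proof}

\subsection{Integer residues. End of proof of Theorem \ref{tcomplex}}\label{sspencil}

Let the residues be integers. Then $\prod_{a\ne\infty}(x-a)^{\rho_a}$ is a polynomial of degree at most four, so it equals $Q(X)$ for
some quadratic form $Q$. By Lemma \ref{lsum}, the two roots of $T_Q$ have sum $f(x)$. Hence the reflection $y\mapsto f(x)-y$ preserves
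$T_Q$, and by (\ref{line}) it preserves $(wt-z^2)/Q$. The billiard is of pencil type.

Let the residues form one of the four collections of Corollary \ref{clist}. Every M\"obius transformation of $x$ extends to a projective
transformation of the plane preserving $\gamma$, and a real one extends to a real one. So we may place the singular points, taken in the
order of the corollary, at
$$(0,\infty);\qquad(0,\infty,1);\qquad\text{the cube roots of unity};\qquad(0,\infty,1).$$
Formula (\ref{fres}) then gives the types 2a), 2b1), 2c1) and 2d) respectively. Together with Lemma \ref{lconst} and Theorem \ref{tconic},
this proves Theorem \ref{tcomplex}.

\subsection{The integrals. Proof of the addenda}\label{ssint}

In homogeneous coordinates each function in the Addendum to Theorem \ref{treal} is $(wt-z^2)^j/G$, where $\deg G=2j$. By (\ref{line}), it is
an integral provided that, for generic $x$, the roots of $T_G$ are permuted by $y\mapsto f(x)-y$ with their multiplicities. We compute
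these roots from (\ref{line}), using the identity $wt-az^2=(1-a)(xy-1)^2-1$.

\medskip
{\bf Type 2a).} Here $1-c_j=(1-2j/\ell)^{-2}$, so the factor $wt-c_jz^2$ vanishes for $xy=2j/\ell$ and $xy=2(\ell-j)/\ell$. The factor $t$
vanishes for $xy=0$. The factor $z$, which is present for even $\ell$, vanishes for $xy=1$. Altogether we get the values $xy=2j/\ell$,
$0\le j\le\ell-1$, each twice if $\ell$ is odd and once if $\ell$ is even. They are permuted by $xy\mapsto2-2/\ell-xy$.

\medskip
{\bf Type 2b1).} The roots of $G=(wt+3z^2)(z-t)(z-w)$ form two pairs with sum $f(x)$:
$$\Bigl\{\frac3{2x},\ \frac1{x-1}\Bigr\},\qquad
\Bigl\{\frac1{2x},\ \frac1x+\frac1{x-1}\Bigr\}.$$

{\bf Type 2c1).} Here $G=C^2$ with $C=t^3+w^3-2zwt$, and
$$T_C=(x^3-1)^2y^3-6x^2(x^3-1)y^2+(12x^4-4x)y-8x^3=\frac{Y^3-4xY}{x^3-1},$$
where $Y=(x^3-1)y-2x^2$. The reflection changes the sign of $Y$.

\medskip
{\bf Type 2d).} Here $G=(wt+8z^2)(z-t)C$ with
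$$C=wt^2+8z^2t+4w^2t+5wz^2-14zwt-4z^3.$$
Substitution of (\ref{line}) gives
\begin{align*}
T_C&=9x^2(x-1)^2y^3-18x(x-1)(2x-1)y^2+(41x^2-40x+8)y-10x+4\\
&=\bigl(3x(x-1)y-5x+2\bigr)\bigl(3x(x-1)y^2-(7x-4)y+2\bigr).
\end{align*}
The roots of the quadratic factor have sum $f(x)$. The other four roots of $T_G$ form two pairs with the same sum:
$$\Bigl\{\frac4{3x},\ \frac1{x-1}\Bigr\},\qquad
\Bigl\{\frac2{3x},\ \frac2{3x}+\frac1{x-1}\Bigr\}.$$

{\bf Types 2b2) and 2c2).} The substitution
$$(z,w,t)\mapsto(w+t,\ w-t-2iz,\ w-t+2iz)$$
multiplies $wt-z^2$ by $-4$. It turns $wt+3z^2$ into $4(z^2+w^2+wt+t^2)$, and $(z-t)(z-w)$ into $4(z^2+t^2)$. So it takes $R_{b1}$ to
$R_{b2}$. With $\omega=e^{2\pi i/3}$, the substitution
$$(z,w,t)\mapsto(w+t-z,\ 2z+\omega w+\bar\omega t,\ 2z+\bar\omega w+\omega t)$$
multiplies $wt-z^2$ by $-3$. It turns $t^3+w^3-2zwt$ into
$$3(8z^3-8z^2w-8z^2t-w^2t-wt^2+10zwt).$$
So it takes $R_{c1}$ to $-3R_{c2}$.

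Thus $R_{b2}$ and $R_{c2}$ are integrals of billiards on $\gamma$ that are equivalent to 2b1) and 2c1). On $\gamma$ their denominators equal
$(x^2+1)^3$ and $81x^4(x-1)^4$. By (\ref{fres}), these billiards are 2b2) and 2c2). Both addenda are proved.

\section{Real billiards. Proof of Theorems \ref{treal} and \ref{tclosed}}\label{sreal}

\subsection{Proof of Theorem \ref{treal}}

By Lemma \ref{lconst}, a compact arc of $\gamma$ lies in finitely many level curves of $R$. Delete from it the indeterminacy points of $R$ and
the singular points of these (reduced) curves. What remains is a finite union of arcs, each contained in an irreducible component of a complex
level curve. Such a component is either a line or, together with a M\"obius function of $R$, forms an integrable pair. In the second case it is
a regular conic, by Theorem \ref{tconic}.

Two adjacent arcs have the same $4$-jet at their common end, so the corresponding components have intersection index at least $5$ there. By
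B\'ezout's Theorem they coincide. Hence the connected non-linear curve $\gamma$ lies in one regular conic. This conic is real, and we may take it
to be $\{wt=z^2\}$. After a real M\"obius change of $R$ we obtain an integrable pair with real $F_0$ and $F_1$.

By Proposition \ref{punique}, the billiard is given by (\ref{fres}) away from the singular points. Complex conjugation preserves the residues. If
they are integers, then the form $Q$ of Subsection \ref{sspencil} can be chosen real, and the billiard is defined by a real pencil.

Otherwise we use Corollary \ref{clist}. Conjugation either fixes all the singular points or exchanges two of them with equal residues and fixes
the third. Real M\"obius transformations act transitively on ordered triples of distinct real points, and on pairs formed by a real and a non-real
point. So we can place the singular points as follows.
$$
\begin{array}{c|c|c}
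\text{residues}&\text{all the points are real}&\text{two points are conjugate}\\
\hline
(2-2/\ell,\ 2+2/\ell)&(0,\infty)\text{: type 2a)}&\text{impossible}\\
(3/2,\ 3/2,\ 1)&(0,\infty,1)\text{: type 2b1)}&(i,-i,\infty)\text{: type 2b2)}\\
(4/3,\ 4/3,\ 4/3)&(0,\infty,1)\text{: type 2c2)}&(\omega,\bar\omega,1)\text{: type 2c1)}\\
(4/3,\ 5/3,\ 1)&(0,\infty,1)\text{: type 2d)}&\text{impossible}
\end{array}
$$
The types are read off from (\ref{fres}). Theorem \ref{treal} is proved.

\subsection{Closed curves. Proof of Theorem \ref{tclosed}}

Let $R$ be the rational first integral of the foliation. The function $R|_{L_P}$ is $\sigma_P$-invariant near $P$, and hence on all of $L_P$. So
Theorem \ref{treal} applies, and $\gamma$ is a whole real conic.

The involution $\sigma_P$ is determined by the intersection of $L_P$ with one fixed leaf, so it depends continuously on $P$. This excludes real
singular points: at a pole of $f$ the second fixed point $u=-2/f(x)$ of the involution would merge with $P$. Every exotic billiard has a real
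singular point. Hence our billiard is defined by a real pencil without real base points. Let this pencil be spanned by $Q_0=wt-z^2$ and $Q$.

We claim that every form $F$ of degree $2j$ for which $T_F$ is even in $y-\mu$ is a polynomial in $Q_0$ and $Q$. If $F(X)\not\equiv0$, then
Lemma \ref{lsum} gives
$$\frac{F(X)'}{F(X)}=2j\mu=j\,\frac{Q(X)'}{Q(X)}.$$
So in any case $F=\lambda Q^j+Q_0G$ for a constant $\lambda$ and a form $G$. By (\ref{line}), $T_G$ is again even in $y-\mu$, and the claim follows
by induction on $j$.

By Lemma \ref{leven}, the degree $n$ is even and the claim applies to $F_0$ and $F_1$. Thus $R$ is a non-constant rational function of $Q_0/Q$. The
continuous map $Q_0/Q:\rp^2\to\rp^1$ therefore takes finitely many values on each leaf, and so is constant there. Each leaf is a closed strictly
convex curve lying in a conic of the pencil, and hence coincides with it. Theorem \ref{tclosed} is proved.

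\end{document}
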